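\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{chunk}[equation]{}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mco}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\tfree}[1]{{#1}^{\operatorname{tf}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ecoh}{F}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\image}{Image}
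\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\title[Congruence modules by restriction of scalars]{Congruence modules and zeta lines\\ by restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iyengar, Khare, Manning, and Urban proved that congruence modules in higher codimension detect regularity of local rings, determined how they change modulo a regular sequence, and used this to compute the index of a canonical line in adjoint Galois cohomology. We derive these results from one elementary lemma on restriction of scalars to a polynomial ring. It replaces both Lescot's characterization of regular rings and the structure theorem for the Ext-algebra of an augmentation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mco$ be a discrete valuation ring and $\lambda\colon A\to\mco$ an augmentation of a noetherian local $\mco$-algebra, with kernel $\fp$, such that $A_\fp$ is regular of dimension $c$. In \cite{IKM} Iyengar, Khare, and Manning attach to each finitely generated $A$-module $M$ a congruence module $\Psi_\lambda(M)$, and compare it with the torsion submodule $\Phi_\lambda(A)$ of $\fp/\fp^2$.

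Their sequel with Urban \cite{IKMU} has two main algebraic theorems. The first says that the vanishing of either $\Psi_\lambda(A)$ or $\Phi_\lambda(A)$ characterizes regularity of $A$. Its proof, there and in the later account \cite[\S2]{IKM2}, rests on Lescot's theorem \cite{Lescot} that $\ext_A(k,A)\to\ext_A(k,k)$ is zero when $A$ is singular with residue field $k$. The second describes congruence modules and ideals modulo a regular sequence of length $c$. It rests on the description of the torsion-free quotient of $\ext^*_A(\mco,\mco)$ as an exterior algebra, obtained in \cite[Theorem~6.8]{IKM} by means of differential graded algebras.

In Section~\ref{se:algebra} we prove both, as Theorems~\ref{th:regular} and \ref{th:deformation}, from the definitions and textbook facts about Ext, Koszul complexes, and regular local rings. No result of \cite{IKM}, \cite{IKMU}, or \cite{Lescot} is used. Completeness turns out to be unnecessary, as do the finiteness, flatness, and depth hypotheses in the second theorem.

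Here is the idea. Elements $\bs t=t_1,\dots,t_c$ of $\fp$ make $A$ an algebra over a polynomial ring $\Lambda$ in $c$ variables, and restriction of scalars is a map
\[
\ext^c_A(\mco,M)\longrightarrow \ext^c_\Lambda(\mco,M)=M/\bs tM
\]
whose image is killed by $\fp$. For $M=\mco$ it sends a product of classes of degree one to a determinant. So for suitable $\bs t$ it is onto, and identifies $\ext^c_A(\mco,\mco)$ modulo torsion with $\mco$. If now $\Psi_\lambda(A)=0$, then for $M=A$ the image contains a unit of $A/\bs tA$. As $\fp$ kills this unit, $\fp=\bs tA$, and $A$ is regular.

The ingredients are classical. Comparison maps from Ext to Koszul cohomology are familiar from, for example, Hochster's work on canonical elements \cite{Hochster}. The dimension shift in Lemma~\ref{le:restriction}(2) is Rees' \cite[Lemma~1.2.4]{BH}, and is used in \cite{IKMU} too. Our contribution is the observation that this comparison, made for sequences that need not be regular, suffices for all the algebra.

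Section~\ref{se:zeta} treats the theorem of \cite{IKMU} on zeta lines of Hilbert modular forms, which extends \cite[Theorem~1.1]{Urban}; see Theorem~\ref{th:zeta}. It needs the same theorems of Hida, Caraiani and Tamiozzo, and Dimitrov as the original proof, and these we quote. The deduction follows \cite{IKMU}, except that evaluating a cocycle takes the place of the exact sequences of cotangent modules and Selmer groups.

\section{Higher congruence modules and restriction of scalars}
\label{se:algebra}

\begin{chunk}
\label{ch:setup}
Let $\mco$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $E$. For an $\mco$-module $U$ set $\tfree U:=U/\tors U$ and $U^*:=\Hom_\mco(U,\mco)$. In this section $A$ is a noetherian local $\mco$-algebra, $\lambda\colon A\to\mco$ is a map of $\mco$-algebras with kernel $\fp$, and $A_\fp$ is regular of dimension $c$. Every object of the category $\mathrm C_\mco(c)$ of \cite{IKMU} is such a pair. Let $M$ be a finitely generated $A$-module, write $M[\fp]$ for the submodule killed by $\fp$, and set $\ecoh^c_\lambda(M):=\tfree{\ext^c_A(\mco,M)}$. The invariants of interest are
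\begin{align*}
\Phi_\lambda(A)&:=\tors(\fp/\fp^2)\,,\\
\Psi_\lambda(M)&:=\coker\big(\ecoh^c_\lambda(M)\to\ecoh^c_\lambda(M/\fp M)\big)\,,\\
\eta_\lambda(M)&:=\image\big(\ext^c_A(\mco,M)\otimes_\mco\Hom_A(M,\mco)\to\ecoh^c_\lambda(\mco)\big)\,,
\end{align*}
the last map being composition.

On modules killed by $\fp$, localization at $\fp$ is $-\otimes_\mco E$. Since $A_\fp$ is regular, $\fp/\fp^2$ has rank $c$. Also $\ext^c_{A_\fp}(E,E)\cong E$, by the Koszul resolution, so $\ecoh^c_\lambda(\mco)$ is free of rank one. Pushing out the extension $0\to\fp\to A\to\mco\to0$ identifies
\[
(\fp/\fp^2)^*=\Hom_A(\fp,\mco)=\ext^1_A(\mco,\mco)\,,
\]
compatibly with restriction along maps of augmented $\mco$-algebras.
\end{chunk}

\subsection*{The restriction map}
Let $\bs t=t_1,\dots,t_c$ be any elements of $\fp$. Set $\Lambda:=\mco[x_1,\dots,x_c]$ and $\fm:=(\bs x)$, and define $\iota\colon\Lambda\to A$ by $x_j\mapsto t_j$. On tangent spaces it induces
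\[
\iota^*\colon(\fp/\fp^2)^*\longrightarrow(\fm/\fm^2)^*=\mco^c\,,\qquad
\alpha\mapsto(\alpha(t_1),\dots,\alpha(t_c))\,.
\]
We identify $\bigwedge^c\mco^c$ with $\mco$. The Koszul complex $K=\bigwedge(\Lambda e_1\oplus\dots\oplus\Lambda e_c)$, whose differential is contraction with $e_j\mapsto x_j$, resolves $\mco$ over $\Lambda$. Evaluation at $e_1\wedge\dots\wedge e_c$ thus identifies $\ext^c_\Lambda(\mco,M)$ with $M/\bs tM$, and restriction of scalars along $\iota$ becomes a map
\[
r_M\colon\ext^c_A(\mco,M)\longrightarrow M/\bs tM
\]
that is natural in $M$. Being an exact functor, restriction of scalars respects Yoneda products and connecting maps.

\begin{lemma}
\label{le:restriction}
The maps $r_M$ have the following properties.
\begin{enumerate}[\quad\rm(1)]
\item The image of $r_M$ lies in $(M/\bs tM)[\fp]$.
\item If $\bs t$ is $M$-regular, the image is all of $(M/\bs tM)[\fp]$.
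\item For $\alpha_1,\dots,\alpha_c$ in $(\fp/\fp^2)^*$ one has $r_\mco(\alpha_1\cdots\alpha_c)=\pm\det(\alpha_i(t_j))$, with a sign that depends only on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Naturality makes $r_M$ an $A$-linear map, and $\fp$ kills its source.

(2) Set $N_i:=M/(t_1,\dots,t_i)M$, and let $B$ be either $A$ or $\Lambda$. Multiplication by $t_i$ induces zero on $\ext_B(\mco,-)$, so the exact sequence $0\to N_{i-1}\xrightarrow{t_i}N_{i-1}\to N_i\to0$ yields, for every integer $n$, an exact sequence
\[
0\to\ext^n_B(\mco,N_{i-1})\to\ext^n_B(\mco,N_i)\to\ext^{n+1}_B(\mco,N_{i-1})\to0\,.
\]
Descending induction on $i$ gives $\ext^n_B(\mco,N_i)=0$ for $n<c-i$. Hence the connecting maps with $n=c-i$ compose to a bijection $\partial_B\colon\Hom_B(\mco,N_c)\to\ext^c_B(\mco,M)$. For $B=\Lambda$ this is a bijection $N_c\to N_c$. It is $A$-linear, by naturality, so it maps $N_c[\fp]$ onto itself. Finally, $r_M\partial_A$ is the restriction of $\partial_\Lambda$ to $\Hom_A(\mco,N_c)=N_c[\fp]$.

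(3) The class $\alpha_i$ restricts to that of the cocycle $K_1\to\mco$ given by $e_j\mapsto\alpha_i(t_j)$. View these values in $\Lambda$. Contraction with the resulting linear form anticommutes with the differential, so it is a chain map $K\to K$ of degree $-1$ lifting the cocycle. Up to sign, Yoneda products are computed by composing such lifts, and the composite of the $c$ contractions sends $e_1\wedge\dots\wedge e_c$ to $\pm\det(\alpha_i(t_j))$.
\end{proof}

We call $\bs t$ a \emph{frame} if its image in $\tfree{(\fp/\fp^2)}$ is a basis. Frames exist because this module is free of rank $c$. When $N$ is a finite free $\mco$-module, viewed as an $A$-module through $\lambda$, we write $r_N$ also for the induced map $\ecoh^c_\lambda(N)\to N$.

\begin{corollary}
\label{co:top}
If $\bs t$ is a frame, $r_\mco\colon\ecoh^c_\lambda(\mco)\to\mco$ is bijective. The Yoneda product induces an isomorphism $\bigwedge^c(\fp/\fp^2)^*\cong\ecoh^c_\lambda(\mco)$, under which $r_\mco=\pm\wedge^c\iota^*$ for every $\bs t$.
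\end{corollary}

\begin{proof}
For a frame with dual basis $\alpha_1,\dots,\alpha_c$, Lemma~\ref{le:restriction}(3) gives $r_\mco(\alpha_1\cdots\alpha_c)=\pm1$. So $r_\mco$ is a surjection of free modules of rank one, and hence bijective. This bijection turns the $c$-fold product into the determinant, up to sign. The product is therefore alternating and induces the stated isomorphism. The last assertion is Lemma~\ref{le:restriction}(3) again.
\end{proof}

\subsection*{Regularity}
The next result is \cite[Theorem~2.6]{IKMU}.

\begin{theorem}
\label{th:regular}
For $(A,\lambda)$ as in \ref{ch:setup} one has
\[
A\text{ is regular}\iff\Phi_\lambda(A)=0\iff\Psi_\lambda(A)=0\,.
\]
\end{theorem}

\begin{proof}
Let $\bs t$ be any frame and $\lambda_0\colon A/\bs tA\to\mco$ the induced augmentation. Then
\begin{equation}
\label{eq:frame}
\Phi_\lambda(A)\cong\fp/(\fp^2+\bs tA)\qquad\text{and}\qquad
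\Psi_\lambda(A)\cong\mco/\lambda_0(\image r_A)\,.
\end{equation}
The first holds because $\bs t$ spans a complement to the torsion in $\fp/\fp^2$. The second follows from Corollary~\ref{co:top}, since $r_\mco\circ\ext^c_A(\mco,\lambda)=\lambda_0\circ r_A$ by naturality.

If $\Phi_\lambda(A)=0$, then $\fp=\bs tA$ by Nakayama's lemma. If $\Psi_\lambda(A)=0$, then the image of $r_A$ contains an element $a$ with $\lambda_0(a)=1$. This is a unit of the local ring $A/\bs tA$, and $\fp a=0$ by Lemma~\ref{le:restriction}(1), so again $\fp=\bs tA$. In either case the maximal ideal $\varpi A+\fp$ is generated by $c+1$ elements. It strictly contains the prime $\fp$ of height $c$, so $A$ is regular.

Conversely, suppose $A$ is regular. As $A/\fp$ is regular too, $\fp$ is generated by a regular sequence $\bs t$ of length $c$; see \cite[Proposition~2.2.4]{BH}. This is a frame, and $r_A$ maps onto $A/\bs tA=\mco$ by Lemma~\ref{le:restriction}(2). Both modules in \eqref{eq:frame} are thus zero.
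\end{proof}

\begin{remark}
The argument is quantitative: by \eqref{eq:frame} and Lemma~\ref{le:restriction}(1), every element of $\mco$ that kills $\Psi_\lambda(A)$ also kills $\Phi_\lambda(A)$, whatever the depth of $A$.
\end{remark}

\subsection*{Deformations and $\Lambda$-structures}
Assume now that the classes of $\bs t$ in $\fp/\fp^2$ are linearly independent and that $\bs t$ is $M$-regular. Set $A_0:=A/\bs tA$ and $M_0:=M/\bs tM$, and let $\lambda_0\colon A_0\to\mco$ be the induced augmentation. By Nakayama's lemma $\bs t$ generates $\fp A_\fp$, so $(A_0)_\fp=E$ and $(A_0,\lambda_0)$ is as in \ref{ch:setup}, in codimension zero. By the Auslander--Buchsbaum formula $M_\fp$ is free over $A_\fp$; let $\mu$ be its rank.

The following result contains \cite[Theorem~2.32]{IKMU}, where in addition $A$ is finite and flat over $\mco[\![\bs x]\!]$ and $M$ has depth at least $c+1$. Completing $\Lambda$ changes neither $\fm/\fm^2$ nor $\iota^*$.

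\begin{theorem}
\label{th:deformation}
With $\eta_\lambda(M)$ viewed inside $\bigwedge^c(\fp/\fp^2)^*$ by Corollary~\ref{co:top}, one has
\[
\eta_{\lambda_0}(M_0)=(\wedge^c\iota^*)(\eta_\lambda(M))\,.
\]
The modules below have finite length over $\mco$, and
\begin{align*}
\length\Psi_{\lambda_0}(M_0)-\length\Psi_\lambda(M)
&=\mu\cdot\length\coker(\wedge^c\iota^*)\\
&=\mu\cdot\big(\length\Phi_{\lambda_0}(A_0)-\length\Phi_\lambda(A)\big)\,.
\end{align*}
\end{theorem}

\begin{proof}
The $A$-linear maps $g\colon M\to\mco$ correspond bijectively to the $A_0$-linear maps $g_0\colon M_0\to\mco$. For $\zeta$ in $\ext^c_A(\mco,M)$ naturality gives
\[
r_\mco(g\circ\zeta)=g_0(r_M(\zeta))\,.
\]
As $g$ and $\zeta$ vary, the left sides span $(\wedge^c\iota^*)(\eta_\lambda(M))$, by Corollary~\ref{co:top}. The right sides span $\eta_{\lambda_0}(M_0)$, since $r_M(\zeta)$ runs through $M_0[\fp]=\Hom_{A_0}(\mco,M_0)$ by Lemma~\ref{le:restriction}(2). This proves the first claim.

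Set $N:=\tfree{(M/\fp M)}\cong\mco^\mu$. As $M/\fp M$ is the direct sum of $N$ and a torsion $\mco$-module, $\ecoh^c_\lambda(M/\fp M)=\ecoh^c_\lambda(N)$. Naturality for $M\to N$ gives a commutative square
\[
\begin{tikzcd}
\ext^c_A(\mco,M)\arrow[r]\arrow[d,twoheadrightarrow,"r_M" swap]&\ecoh^c_\lambda(N)\arrow[d,"r_N"]\\
M_0[\fp]\arrow[r]&N
\end{tikzcd}
\]
whose rows have cokernels $\Psi_\lambda(M)$ and $\Psi_{\lambda_0}(M_0)$. The map $r_N$ is a direct sum of $\mu$ copies of $\pm\wedge^c\iota^*$, which is injective because the classes of $\bs t$ are independent. Hence there is an exact sequence
\[
0\longrightarrow\Psi_\lambda(M)\longrightarrow\Psi_{\lambda_0}(M_0)\longrightarrow\coker(\wedge^c\iota^*)^\mu\longrightarrow0\,.
\]
Its terms have finite length, for $(A_0)_\fp=E$ implies that $M_0[\fp]\to N$ is onto at $\fp$.

Finally, the span $L$ of $\bs t$ in $\fp/\fp^2$ is free of rank $c$. So it meets $\Phi_\lambda(A)$ trivially, and the cotangent module $(\fp/\fp^2)/L$ of $\lambda_0$ is torsion. This gives an exact sequence
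\[
0\longrightarrow\Phi_\lambda(A)\longrightarrow\Phi_{\lambda_0}(A_0)\longrightarrow\tfree{(\fp/\fp^2)}/L\longrightarrow0\,.
\]
The last term is presented by the transpose of $\iota^*$, so its length is that of $\mco/(\det\iota^*)=\coker(\wedge^c\iota^*)$.
\end{proof}

\section{Zeta lines and adjoint $L$-values}
\label{se:zeta}

\subsection*{Hida families of Hilbert modular forms}
The setting is that of \cite[\S3]{IKMU}. Let $F$ be a totally real field of degree $d$, let $p$ be an odd prime, and let $\mco$ be the ring of integers of a large enough finite extension $E$ of $\mathbb Q_p$. Fix a cohomological cuspidal Hilbert newform $f$ of neat tame level, nearly ordinary at $p$, and a choice of signs $\epsilon\in\{\pm1\}^d$ at the infinite places. Let $\rho_f\colon G_{F,S}\to\GL_2(\mco)$ be the associated representation, where $S$ consists of the places dividing $p\infty$ or the level. We assume that $\bar\rho_f$ has non-solvable image.

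For $v\mid p$ let $D_v\supset I_v$ be decomposition and inertia groups. In a suitable basis $\rho_f|_{D_v}$ is upper triangular, and we assume its diagonal characters are distinct modulo $\varpi$. Let $\ad\rho_f$ be the module of trace zero matrices and $\CF^0_v$ the submodule of those that are upper triangular in this basis. The lower right entry is a $D_v$-equivariant map $\CF^0_v\to Gr^0_v=\mco$.

As in \cite[\S2.1]{Urban}, set $\Lambda_F:=\mco[\![\Gamma]\!]$, where $\Gamma=\prod_{v\mid p}\Gamma_v$ and $\Gamma_v$ is a complement to the torsion subgroup of $O_{F_v}^\times$. Let $\bbT$ be the local factor at $f$ of Hida's nearly ordinary Hecke algebra with fixed central character. It is a $\Lambda_F$-algebra, and $f$ gives an augmentation $\lambda\colon\bbT\to\mco$, with kernel $\fp$. Choose a $\mathbb Z_p$-basis $\gamma_1,\dots,\gamma_d$ of $\Gamma$ made up of bases of the $\Gamma_v$, and set
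\[
t_j:=\lambda([\gamma_j])^{-1}[\gamma_j]-1\,,\qquad\text{so that }\Lambda_F=\mco[\![\bs t]\!]\,.
\]

\begin{chunk}
\label{ch:inputs}
Here are the arithmetic results we quote. They are the ones on which \cite[\S3]{IKMU} relies, and we take them in the generality, and with the normalization of $L$-values, adopted there. We do not reprove them.

\begin{enumerate}[\quad\rm(a)]
\item (Hida \cite{Hida89a}; see \cite[\S2.1]{Urban}.) The algebra $\bbT$ is finite free over $\Lambda_F$. The quotient $\bbT_0:=\bbT/\bs t\bbT$ is the classical local Hecke algebra in the weight, level, and character of $f$, and $(\bbT_0)_\fp=E$.

\item (Hida \cite{Hida89b}; see \cite[\S3.1]{Urban}.) There is a continuous $\rho\colon G_{F,S}\to\GL_2(\bbT)$ with $\lambda\circ\rho=\rho_f$ and $\det\rho=\det\rho_f$. For $v\mid p$, it is upper triangular on $D_v$ in a lift of the basis chosen above. On $I_v$ its lower right character $\chi_v$ is an $\mco$-valued character times $I_v\to O_{F_v}^\times\to\Gamma_v\to\bbT^\times$, where the first map is local reciprocity.

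\item (Hida's control theorem; see \cite[\S6]{KT} for its formulation with complexes.) The $\epsilon$-part of the $\Lambda_F$-adic nearly ordinary cohomology of the Hilbert modular tower, localized at the maximal ideal of $\bbT$, is computed by a bounded complex $C$ of finite free $\Lambda_F$-modules. The complex $C/\bs tC$ computes the corresponding classical cohomology in the weight, level, and character of $f$. Set $\mathbf M^\epsilon:=H^d(C)$ and $\mathbf M^\epsilon_0:=H^d(C/\bs tC)$; the natural map between them is $\bbT$-linear.

\item (Caraiani and Tamiozzo \cite[\S7.1]{CT}.) As $\bar\rho_f$ has non-solvable image, the localized classical cohomology with coefficients modulo $\varpi$ vanishes outside degree $d$.

\item (Hida \cite{Hida81}, Dimitrov \cite[\S\S7.1--7.3]{Dimitrov}.) Twisted Poincar\'e duality is a perfect pairing $[-,-]\colon\mathbf M^\epsilon_0\times\mathbf M^{-\epsilon}_0\to\mco$ for which $\bbT_0$ is self-adjoint. The modules $\mathbf M_0^{\pm\epsilon}[\fp]$ are free of rank one. If $\delta^{\pm\epsilon}$ are generators, then up to a unit $[\delta^\epsilon,\delta^{-\epsilon}]$ equals
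\[
\xi^\epsilon_f:=\frac{\Gamma(\ad\rho_f,1)\,L^{S_f}(\ad\rho_f,1)}{\Omega_f^\epsilon\,\Omega_f^{-\epsilon}}\,,
\]
where $\Omega_f^{\pm\epsilon}$ are the canonical periods and $S_f$ is the set of finite places at which $\rho_f$ ramifies.
\end{enumerate}
\end{chunk}

By (a), the sequence $\bs t$ is $\bbT$-regular and generates $\fp\bbT_\fp$. So $\bbT_\fp$ is regular of dimension $d$, and the classes of $\bs t$ in $\fp/\fp^2$ are linearly independent. Section~\ref{se:algebra} therefore applies, with $c=d$.

\subsection*{The zeta line and its index}
Let $H^1_{\mathrm{full},\mathrm{ord}}(F,\ad\rho_f)$ consist of the classes in $H^1(G_{F,S},\ad\rho_f)$ that come from $H^1(D_v,\CF^0_v)$ at each $v\mid p$. Such local preimages are unique, because the diagonal characters are distinct and so $H^0(D_v,\ad\rho_f/\CF^0_v)=0$. Projecting them to $Gr^0_v$ and restricting to inertia defines
\[
\res_p\colon H^1_{\mathrm{full},\mathrm{ord}}(F,\ad\rho_f)\longrightarrow
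\bigoplus_{v\mid p}H^1(I_v,Gr^0_v)^{D_v/I_v}=\Hom_{\mathbb Z_p}(\Gamma,\mco)=\mco^d\,.
\]
The identifications are local class field theory and evaluation at the $\gamma_j$.

Extend $\alpha\in(\fp/\fp^2)^*$ to a derivation $\bbT=\mco\oplus\fp\to\mco$ by setting $\alpha(\mco)=0$, and apply it to matrices entrywise. The Leibniz rule shows that
\[
g\longmapsto\alpha(\rho(g))\,\rho_f(g)^{-1}
\]
is a cocycle; compare \cite[\S3.2]{Urban}. It has trace zero since $\det\rho$ takes values in $\mco$. Let $\theta(\alpha)$ be its class in $H^1(G_{F,S},\ad\rho_f)$.

\begin{lemma}
\label{le:cocycle}
The class $\theta(\alpha)$ lies in $H^1_{\mathrm{full},\mathrm{ord}}(F,\ad\rho_f)$, and $\res_p\circ\,\theta=\iota^*$.
\end{lemma}

\begin{proof}
Conjugating $\rho$ by a matrix $h$ with $\lambda(h)=1$ changes the cocycle by the coboundary of $\pm\alpha(h)$. As $p$ is odd, this is also the coboundary of a trace zero matrix. Given $v\mid p$, we may thus assume by (b) that $\rho|_{D_v}$ is upper triangular in the basis defining $\CF^0_v$. The cocycle then maps $D_v$ into $\CF^0_v$, and its lower right entry is $\alpha(\chi_v)/\lambda(\chi_v)$. An $\mco$-valued factor of $\chi_v$ does not affect this ratio, so by (b) its value at $\gamma_j\in\Gamma_v$ is $\alpha([\gamma_j])/\lambda([\gamma_j])=\alpha(t_j)$.
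\end{proof}

\begin{definition}
The \emph{zeta line} $(z^\epsilon_f)$ is the image of $\eta_\lambda(\mathbf M^\epsilon)$ under
\[
\wedge^d\theta\colon\textstyle\bigwedge^d(\fp/\fp^2)^*\longrightarrow\bigwedge^dH^1_{\mathrm{full},\mathrm{ord}}(F,\ad\rho_f)\,.
\]
\end{definition}

This is the line defined in \cite{IKMU}, where the map passes through the tangent space of the nearly ordinary deformation ring. Indeed, that tangent space is identified with Galois cohomology by the same cocycle formula, applied to the universal deformation, and the universal deformation specializes to $\rho$. The result below is thus \cite[Theorem~3.7]{IKMU}.

\begin{theorem}
\label{th:zeta}
One has $(\wedge^d\res_p)(z^\epsilon_f)=(\xi^\epsilon_f)$ as ideals of $\mco$.
\end{theorem}

\begin{proof}
Choose the complex $C$ in (c) to be minimal, so that $C/(\varpi,\bs t)C$ has zero differential. By (d) it is concentrated in degree $d$. Hence $\mathbf M^\epsilon$ is free over $\Lambda_F$ and $\mathbf M^\epsilon/\bs t\mathbf M^\epsilon=\mathbf M^\epsilon_0$. In particular $\bs t$ is $\mathbf M^\epsilon$-regular, and Lemma~\ref{le:cocycle} and Theorem~\ref{th:deformation} give
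\[
(\wedge^d\res_p)(z^\epsilon_f)=(\wedge^d\iota^*)(\eta_\lambda(\mathbf M^\epsilon))=\eta_{\lambda_0}(\mathbf M^\epsilon_0)\,.
\]
The pairing in (e) identifies $\Hom_{\bbT_0}(\mathbf M^\epsilon_0,\mco)$ with $\mathbf M^{-\epsilon}_0[\fp]=\mco\delta^{-\epsilon}$. Evaluating on $\mathbf M^\epsilon_0[\fp]=\mco\delta^\epsilon$ yields $\eta_{\lambda_0}(\mathbf M^\epsilon_0)=([\delta^\epsilon,\delta^{-\epsilon}])=(\xi^\epsilon_f)$.
\end{proof}

\end{document}
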